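\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\df}[1]{\textbf{#1}}
\DeclareMathOperator{\dfc}{def}

\begin{document}
\title{Draws and Parity on Non-Bipartite Random Boards}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the game Trap, two players alternately extend a self-avoiding path, and
whoever is stuck loses. We prove that Trap on site percolation clusters of
the triangular lattice has draws when closed vertices are rare. The same
holds on every non-bipartite vertex-transitive graph of superlinear growth.

In two dimensions we also determine, at every density, how a draw is resolved
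on a large finite board. For any fixed boundary condition, all drawn vertices
near a typical point receive the same outcome, given by a fair coin that is
independent of the local configuration. This identifies the local limit of
the Gallai--Edmonds decomposition, and explains a failure of self-averaging
seen in simulations.

On the kagome lattice, Trap has draws exactly when the density of closed
vertices is less than $2\sin(\pi/18)$, while its variant Vicious Trap has
none at any positive density.
\end{abstract}

\maketitle

\section{Introduction}

Two players take turns to move a token along the edges of a graph. The token
may never return to a vertex, and the first player with no available move
loses. This is the game \df{Trap}, studied on random graphs by Basu, Holroyd,
Martin and W\"astlund \cite{BHMW}. For a locally finite graph $H$ and an
initial vertex $v$, let the \df{outcome} $\sigma(v,H)$ be $1$ if the first
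player has a winning strategy, $-1$ if the second player has one, and $0$
otherwise. We call $v$ \df{winning}, \df{losing} or \df{drawn} accordingly.

Given an infinite graph $G$, declare its vertices \df{closed} independently
with probability $p$, and let $H$ be the subgraph induced by the remaining
\df{open} vertices. If $G$ is vertex-transitive, let $\theta(p)$ be the
probability that a given vertex is open and drawn, and $\ell(p)$ the
probability that it is open and losing. The central question of \cite{BHMW}
is whether draws survive for some $p>0$. The results of that paper concern
bipartite lattices on which one player is given an advantage. Its authors ask
what happens on non-bipartite graphs such as the triangular lattice
\cite[Open problem (v)]{BHMW}.

On a bipartite lattice each player owns one of the two classes of vertices,
and a draw means that a distant boundary can favor either class. In two
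dimensions, disorder destroys long-range order of this kind (see
Proposition~\ref{p:bip}). Our first result shows that odd cycles reverse this
conclusion, and settles the existence of draws on all non-bipartite
transitive graphs. A graph has \df{superlinear growth} if the volume of the
ball of radius $r$ is not $O(r)$.

\begin{theorem}\label{t:draw}
Let $G$ be an infinite, connected, locally finite, vertex-transitive simple
graph that is not bipartite.
\begin{enumerate}
\item[(i)] If $G$ has superlinear growth, then $\theta(p)\geq 1-Cp$ for some
constant $C=C(G)$.
\item[(ii)] Otherwise $\theta(p)=0$ for all $p>0$.
\end{enumerate}
\end{theorem}

In particular, Trap has a phase transition on the triangular lattice: there
are draws for small $p$, and none for $p\geq 1/2$, when all open clusters are
finite.

On a finite board the game must end, so the outcome from a drawn vertex is
decided by something far away. Our second result describes this effect in two
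dimensions, for every $p$.

A \df{two-dimensional lattice} is a connected, locally finite graph with
vertex set $\Z^2\times\{1,\dots,k\}$ that is invariant under the translations
of $\Z^2$. It need not be planar. Let
$Q_n=\{1,\dots,n\}^2\times\{1,\dots,k\}$, and call a vertex of $Q_n$
\df{interior} if all its neighbors lie in $Q_n$. A \df{board} on $Q_n$ is any
finite graph whose vertex set contains $Q_n$, and in which every interior
vertex has the same neighbors as in $G$. Examples are the box, the torus, and
the box with an arbitrary graph attached to its boundary. We play on the
board with the closed vertices of $Q_n$ removed. The word ``drawn'' continues
to refer to the infinite graph $H$.

\begin{theorem}\label{t:coin}
Let $G$ be a $2$-connected, non-bipartite, two-dimensional lattice, and let
$0<p<1$.
\begin{enumerate}
\item[(i)] For each $n$ fix a board on $Q_n$, and let $z_n$ be uniform on
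$\{1,\dots,n\}^2$, independent of $H$. After translation by $-z_n$, the set
of open vertices and their outcomes on the board converge jointly in law, on
every finite set, to $H$ with the labels
$$
v\mapsto\begin{cases}\sigma(v,H)&\text{if }\sigma(v,H)\neq0,\\
\xi&\text{if }\sigma(v,H)=0,\end{cases}
$$
where $\xi$ is a single uniform element of $\{-1,1\}$, independent of $H$.
\item[(ii)] Let $\delta>0$. With probability tending to $1$, the following
holds simultaneously for all boards on $Q_n$. At most $\delta n^2$ edges of
$G$ in $Q_n$ join two drawn vertices whose outcomes on the board differ.
\end{enumerate}
\end{theorem}

Thus exactly one bit of information reaches the drawn vertices of a typical
window. The proof shows that this bit is a parity, in the sense that drawn
vertices can be deleted in pairs at no cost. Part (ii) permits a boundary
condition chosen after seeing the configuration. For small $p$, one coin
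serves the entire board.

\begin{theorem}\label{t:torus}
Consider Trap on the $n\times n$ torus of the triangular lattice. If $p>0$ is
sufficiently small, then the proportion of vertices that are open and losing
converges in law to a random variable that equals $\ell(p)$ or
$\ell(p)+\theta(p)$, each with probability $1/2$.
\end{theorem}

By Theorem~\ref{t:draw}, these two values tend to $0$ and $1$ as $p\to0$.

In \df{Vicious Trap}, a player who moves from $v$ may also destroy any set of
the other neighbors of $v$. The two games are equivalent on bipartite graphs,
and the problem from \cite{BHMW} cited above also asks how they differ in
general. On the kagome lattice (the line graph of the hexagonal lattice) we
find both phase diagrams exactly.

\begin{theorem}\label{t:kagome}
On the kagome lattice, Trap is a draw with positive probability if and only
if $p<2\sin(\pi/18)$. For every $p>0$, Vicious Trap almost surely has no
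draws.
\end{theorem}

\subsection*{Matchings}

The \df{deficiency} $\dfc(H)$ of a finite graph is the number of vertices
missed by a maximum matching. The first player wins from $v$ if and only if
every maximum matching covers $v$ (see \cite{BHMW}, and \cite{And} for the
related game Slither). Equivalently,
\begin{equation}\label{e:finite}
\sigma(v,H)=\dfc(H-v)-\dfc(H).
\end{equation}
Let $O$ be the set of losing vertices of a finite graph $H$, and let $A$ be
the set of vertices outside $O$ with a neighbor in $O$. For a vertex set $S$,
let $q(S)$ be the number of odd components of $H-S$, minus $|S|$. We use the
following parts of the Gallai--Edmonds theorem \cite[Chapter 3]{LP}.
\begin{enumerate}
\item[(GE1)] Every maximum matching matches all but one vertex of each
component of $O$ within that component, and matches the vertices of $A$ into
distinct components of $O$.
\item[(GE2)] $\dfc(H)=\max_S q(S)=q(A)$.
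\end{enumerate}

Theorem~\ref{t:coin} therefore gives the local limit of the Gallai--Edmonds
decomposition of a diluted lattice. Bhola and Damle \cite{BD} studied this
decomposition numerically. At low dilution of the triangular lattice they
found a giant region whose type varies from sample to sample, and called the
phenomenon chaotic percolation. Theorem~\ref{t:torus} proves this failure of
self-averaging. Theorem~\ref{t:coin} shows that, locally, the two types are
exactly equally likely wherever draws occur.

\subsection*{Methods and earlier work}

Theorem~\ref{t:draw} is proved by a Peierls argument over obstructions of
Tutte type. It rests on a quantitative version of the edge counting used for
matchings of transitive graphs in \cite[\S5.5]{LP} and \cite{CL}, and on the
cutset bounds of \cite{DGRSY,EST}.

For Theorem~\ref{t:coin} we start from the argument of Aizenman and Wehr
\cite{AW}, which was recently adapted to the hard-core model on site-diluted
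$\Z^2$ in \cite{ACHP}. In the absence of monotonicity, that argument controls
only averages; see \cite{DHP}. Matchings of non-bipartite graphs have no
monotonicity, and we pass from averages to individual vertices in two steps.
The infinite game identifies the average effect of every local change. When
this average equals a deterministic lower bound, the effect is not random. We
then show, using an odd cycle, that such changes suffice to cancel two drawn
vertices against each other.

\subsection*{Organization of the paper}

In \S\ref{s:inf} we extend \eqref{e:finite} to infinite graphs, and in
\S\ref{s:draw} we prove Theorem~\ref{t:draw}. The combinatorial and
probabilistic ingredients of Theorem~\ref{t:coin} are in \S\ref{s:pair} and
\S\ref{s:aw}. They are combined in \S\ref{s:coin}, where we also prove
Theorem~\ref{t:torus}. In \S\ref{s:further} we treat bipartite lattices and
prove Theorem~\ref{t:kagome}.

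\section{Trap and Matchings on Infinite Graphs}\label{s:inf}

In this section $H$ is any countable, locally finite graph. Given a matching
$M$, a path is \df{alternating} if it is self-avoiding and its edges are
alternately in and out of $M$. To \df{switch} along the path is to exchange
these two kinds of edges. A player \df{follows} $M$ if she always moves along
the edge of $M$ at the current vertex.

For a finite set $U$, let $\dfc_U(H)$ be the least number of vertices of $H$
in $U$ missed by a matching of $H$. A matching that attains this minimum is
\df{$U$-optimal}.

\begin{lemma}\label{l:value}
Let $v$ be a vertex of $H$.
\begin{enumerate}
\item[(i)] For all sufficiently large finite $U$ we have
$$\sigma(v,H)=\dfc_U(H-v)-\dfc_U(H).$$
\item[(ii)] If $v$ is losing, there is a matching missing $v$ for which the
set $R$ of vertices on alternating paths from $v$ is finite and contains no
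other unmatched vertex.
\end{enumerate}
\end{lemma}

\begin{proof}
For $U\ni v$, the difference in (i) lies in $\{-1,0,1\}$.

Suppose that it is $-1$. Then some $U$-optimal matching $M$ of $H$ misses
$v$. An alternating path from $v$ cannot end at another unmatched vertex, and
cannot have even length and end outside $U$, since switching would improve
$M$. So $M$ has the property in (ii), and the second player wins by following
$M$.

Suppose that it is $1$. Then a $U$-optimal matching $M$ of $H$ covers $v$.
Consider an alternating path that starts with the edge of $M$ at $v$. It
cannot end at an unmatched vertex, and cannot have odd length and end outside
$U$, since switching would give $\dfc_U(H-v)\leq\dfc_U(H)$. So the first
player wins by following $M$.

Conversely, suppose that some player has a winning strategy. By K\"onig's
lemma, all plays of this strategy stay in a finite set $U_0$, and it also
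wins on every induced subgraph containing $U_0$. Let $U\supseteq U_0$. Take a
$U$-optimal matching $M$, of $H$ if $v$ is losing and of $H-v$ if $v$ is
winning, all of whose edges meet $U$. Let $H'$ be the finite subgraph of $H$
induced by $U$ and the vertices of $M$. In the two cases, \eqref{e:finite}
gives respectively
\begin{gather*}
\dfc_U(H-v)\leq\dfc(H'-v)=\dfc(H')-1\leq\dfc_U(H)-1,\\
\dfc_U(H)\leq\dfc(H')=\dfc(H'-v)-1\leq\dfc_U(H-v)-1.
\end{gather*}
Both claims follow.
\end{proof}

Suppose that $H$ and $H'$ become equal after finitely many vertices are
deleted from each. By Lemma~\ref{l:value}, the quantity
$$d(H,H'):=\dfc_U(H')-\dfc_U(H)$$
is the same for all sufficiently large $U$. It satisfies
$d(H,H'')=d(H,H')+d(H',H'')$ and $d(H,H-v)=\sigma(v,H)$.

Call a matching \df{optimal} if no matching covers a strict superset of the
vertices that it covers. (Such matchings are studied in \cite{BLV}.)
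Equivalently, no alternating path from an unmatched vertex is infinite or
ends at another unmatched vertex. To see that one exists, go through the
vertices in order, keeping each vertex that can be covered together with
those already kept, and then use compactness. The \df{pieces} of a matching
are its matched pairs and its unmatched vertices. Deleting pieces from an
optimal matching leaves an optimal matching of the remaining graph. A
\df{ray} from $v$ is an infinite alternating path that starts with the
matching edge at $v$.

\begin{lemma}\label{l:opt}
Let $M$ be an optimal matching of $H$.
\begin{enumerate}
\item[(i)] If $\{u,v\}\in M$ then $d(H,H-u-v)=0$. If $v$ is unmatched then
$d(H,H-v)=-1$.
\item[(ii)] Let $v$ be drawn. Then there is a ray from $v$. Switching along
any such ray gives an optimal matching of $H-v$, and no alternating path from
an unmatched vertex meets the ray.
\end{enumerate}
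\end{lemma}

\begin{proof}
We first check that $M$ is $U$-optimal for arbitrarily large $U$. Given a
finite set, form $U$ by adding all vertices on alternating paths from its
unmatched vertices. Then $U$ is finite by K\"onig's lemma, and it has no new
unmatched vertex. Suppose that another matching $M'$ covers an unmatched
vertex of $U$. The path of $M\triangle M'$ starting there is finite, and ends
at a vertex of $U$ that is covered by $M$ and missed by $M'$. Hence $M'$ is
no better than $M$ on $U$.

Deleting a piece preserves $U$-optimality, and (i) follows.

Let $v$ be drawn. No alternating path of even length (possibly zero) joins an
unmatched vertex to $v$, since switching would show that $v$ is losing. So
$v$ is matched, and the first player can always reply by following $M$. Since
she does not win, there is a ray. Switching along it gives a matching of
$H-v$ with the same unmatched vertices as $M$. As $d(H,H-v)=0$, this matching
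is $U$-optimal for arbitrarily large $U$, and is therefore optimal.

Finally, suppose that an alternating path from an unmatched vertex meets the
ray. Stop at the first meeting, and continue along the ray in the direction
of the matching edge there. The result is either an infinite alternating path
or one of even length ending at $v$. Both have been excluded.
\end{proof}

\section{Existence of Draws}\label{s:draw}

Let $G$ be as in Theorem~\ref{t:draw}. Its degree $\Delta$ is at least $3$,
because $G$ is not the bi-infinite path. Write $\partial K$ for the set of
edges with exactly one end in $K$.

A nonempty finite connected set of vertices is \df{solid} if every component
of its complement is infinite. A \df{family} consists of solid sets
$K_1,\dots,K_m$, with $m\geq1$, that are disjoint and pairwise non-adjacent.
Its \df{rim} $N$ is the set of vertices outside $\bigcup K_i$ with a neighbor
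in $\bigcup K_i$, and its \df{support} is $N\cup\bigcup K_i$. A family is a
\df{snare} if its support is connected and its rim contains at most $m$ open
vertices.

\begin{lemma}\label{l:snare}
Every open vertex that is not drawn lies in the support of a snare.
\end{lemma}

\begin{proof}
Let $v$ be such a vertex. We first find a finite set $S$ of open vertices and
a nonempty collection of finite components of $H-S$, with two properties. The
union of $S$ and these components is connected and contains $v$; and the
vertices $s\in S$ are adjacent to distinct members $J_s$ of the collection.

Suppose that $v$ is losing, and take the matching and the set $R$ of
Lemma~\ref{l:value}(ii). The matching restricts to a maximum matching of the
finite graph induced by $R$. For this graph, $O$ is the set of ends of
alternating paths of even length from $v$, and $A=R\setminus O$. All
neighbors of $O$ in $H$ lie in $R$. By (GE1), $S=A$ and the components of $O$
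have the required properties. Moreover, the component containing $v$ is not
one of the $J_s$.

Suppose that $v$ is winning. Then some neighbor $w$ is losing in $H-v$. Apply
the previous case to $w$, add $v$ to $S$, and let $J_v$ be the component
containing $w$.

Now fill in each component $J$ of the collection, by adding the finite
components of $G-J$. The filled set is solid, and all its boundary edges
start in $J$. Any two filled sets are nested, or else disjoint and
non-adjacent. The maximal ones form a family $K_1,\dots,K_m$ whose support is
connected and contains $v$. An open vertex $s$ of its rim lies in $S$. The
set $J_s$ lies in some $K_i$, and it contains an end of an edge of
$\partial K_i$, so $K_i$ is the filling of $J_s$. Thus different $s$ give
different $i$, and the family is a snare.
\end{proof}

The next lemma is where we use that $G$ is not bipartite.

\begin{lemma}\label{l:strict}
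There exists $c=c(G)>0$ such that every family satisfies
$$|N|-m\geq c\sum_{i=1}^m|\partial K_i|.$$
\end{lemma}

\begin{proof}
We begin with a standard fact, proved by Mader's method of atoms. Let
$\lambda$ be the minimum of $|\partial K|$ over finite sets with $|K|\geq2$.
We claim that one of the following holds:
\begin{enumerate}
\item[(a)] $\lambda>\Delta$;
\item[(b)] $\lambda=\Delta$, and every vertex lies in a clique of size
$\Delta$.
\end{enumerate}
Suppose that $\lambda\leq\Delta$, and let $K$ be a minimizer of least size.
Then $|K|\geq3$, since $2\Delta-2>\Delta$. For an image $K'\neq K$ of $K$
under an automorphism, both
$$|\partial(K\cap K')|+|\partial(K\cup K')|
\quad\text{and}\quad
|\partial(K\setminus K')|+|\partial(K'\setminus K)|$$
are at most $2\lambda$. The first bound gives a smaller minimizer if
$|K\cap K'|\geq2$, and the second does so if $|K\cap K'|=1$. Hence $K$ and
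$K'$ are disjoint. By transitivity, all vertices of $K$ therefore have the
same number $j\geq1$ of neighbors outside $K$. Then
$$\Delta\leq j+|K|-1\leq j|K|=\lambda\leq\Delta.$$
So $j=1$ and $K$ is a clique of size $\Delta$, proving the claim. In
particular $|\partial K|\geq\Delta$ for every nonempty finite $K$.

Given a family, put $n=\sum_i|\partial K_i|$. The numbers $E=n-\Delta m$ and
$E'=\Delta|N|-n$ are nonnegative, and their sum is $\Delta(|N|-m)$. Call
$x\in N$ \df{faulty} if it has a neighbor outside $\bigcup K_i$, or a
neighbor in some $K_i$ with $|\partial K_i|>\Delta$. There are at most
$E'+(\Delta+1)E$ faulty vertices.

Let $r$ be the length of an odd cycle of $G$. We show that each $x\in N$ is
within distance $r$ of a faulty vertex. In case (a), follow a cycle of length
$r$ from $x$. Until a faulty vertex is met, the vertices of the cycle
alternate between $N$ and singletons $K_i$. This cannot continue all the way
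round. In case (b), $x$ is itself faulty. Otherwise the other $\Delta-1$
vertices of its clique would lie in one set $K_i$ with
$|\partial K_i|=\Delta$, and then $|\partial(K_i\cup\{x\})|\leq2<\Delta$.

Hence $|N|$ is at most a constant multiple of $|N|-m$. Since
$n\leq\Delta|N|$, the result follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:draw}]
If the growth is linear, then infinitely many spheres about a given vertex
have bounded size. Almost surely one of them is entirely closed. This proves
(ii).

Suppose that the growth is superlinear. Then the critical probability for
percolation on $G$ is less than $1$ \cite{DGRSY}. By \cite{EST}, this implies
that the number of minimal edge cutsets of size $j$ separating a given vertex
from infinity is at most $C_0^j$, for some $C_0$. So a given vertex lies in
at most $C_0^j$ solid sets $K$ with $|\partial K|=j$.

A family with connected support can be arranged as a tree, rooted at any of
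its sets, in which each set is within distance $3$ of its parent. At most
$\Delta^3|\partial K|$ vertices outside $K$ are within distance $3$ of $K$,
and each lies in at most one child. Give a family the weight $t^n$, where
$n=\sum_i|\partial K_i|$ and $t^{-1}=2^{\Delta^3+1}C_0$. Let $Z_h$ be the
total weight of the trees of height less than $h$ whose root contains a given
vertex. Then $Z_0=0$ and
$$Z_{h+1}\leq\sum_{j\geq1}(C_0t)^j(1+Z_h)^{\Delta^3j},$$
so $Z_h\leq1$ for all $h$ by induction. Thus at most $(\Delta+1)t^{-n}$
families with total boundary $n$ have a connected support containing a given
vertex.

By Lemma~\ref{l:strict}, such a family is a snare only if at least $cn$ of
the at most $n$ vertices of its rim are closed. Lemma~\ref{l:snare} now gives
$$1-\theta(p)\leq p+(\Delta+1)\sum_{n\geq1}(2/t)^n\,p^{\lceil cn\rceil},$$
which is $O(p)$ as $p\to0$.
\end{proof}

\section{Cancelling Drawn Vertices in Pairs}\label{s:pair}

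In this section $G$ is a locally finite, $2$-connected, non-bipartite graph,
and $H$ ranges over its induced subgraphs. A \df{reduction} of $H$ is the
deletion of one piece of some optimal matching. Write $H\approx H'$ if $H'$
can be obtained from $H$ by finitely many reductions and inverse reductions.
In particular, $H\approx H'$ if the two graphs have optimal matchings that
differ in only finitely many pieces.

Distinct vertices $u,v$ form a \df{free pair} in $H$ if both are drawn and
$d(H,H-u-v)=0$. The last condition says that $v$ is still drawn in $H-u$.

\begin{proposition}\label{p:pair}
If $u,v$ form a free pair in $H$, then $H\approx H-u-v$.
\end{proposition}

The idea is to join a ray from $u$ to a ray from $v$, with a parity that
allows both to be switched at once.

\begin{proof}
Let $M$ be an optimal matching of $H$. Two applications of
Lemma~\ref{l:opt}(ii) give an optimal matching of $H-u-v$ that covers the
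same vertices as $M$, apart from $u$ and $v$. In its symmetric difference
with $M$, only $u$ and $v$ have degree $1$. So the symmetric difference
contains either a finite path from $u$ to $v$, or disjoint rays $R_u,R_v$
from these vertices. Let $M'$ be obtained from $M$ by switching along this
path or these rays only. Then $M'$ is optimal in $H-u-v$, since optimality
depends only on the set of covered vertices. In the case of a finite path we
are done.

Otherwise, choose a finite $2$-connected subgraph $X$ of $G$ that contains
$u$, $v$ and an odd cycle. Let $a$ and $b$ be the last vertices of $R_u$ and
$R_v$ in $X$. By Menger's theorem there are disjoint paths in $X$ from $a$
and $b$ to the odd cycle. Hence $X$ contains paths of both parities from $a$
to $b$. Either one, together with the tails of the two rays, forms a
bi-infinite path $Z$, which has two perfect matchings. Choose the parity so
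that one of them eventually agrees with $M$ along both tails. The other then
eventually agrees with $M'$ along both tails.

Let $M_0$ consist of the pieces of $M$ that avoid $R_u\cup R_v$ and have no
vertex in or adjacent to $X$. Let $H^*$ be the subgraph of $G$ induced by $Z$
and these pieces. Adding to $M_0$ the two perfect matchings of $Z$ gives
matchings $M_1$ and $M_1'$ of $H^*$. They differ in finitely many pieces from
$M$ and $M'$ respectively.

Both are optimal. Indeed, take an alternating path from an unmatched vertex.
As long as it stays in the pieces of $M_0$, it is an alternating path for $M$
in $H$. It cannot step into $X$, by the definition of $M_0$, and it cannot
step onto $R_u$ or $R_v$, by Lemma~\ref{l:opt}(ii). So it never reaches $Z$,
and the optimality of $M$ applies. Hence $H\approx H^*\approx H-u-v$.
\end{proof}

\section{The Average Effect of the Boundary}\label{s:aw}

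Let $G$ be any two-dimensional lattice, and let $0<p<1$. For later use, in
this section we allow either site or bond percolation. Thus $H$ is determined
by a collection $\omega\in\{0,1\}^I$ of independent variables, where $I$ is
the set of vertices or the set of edges. In the second case, an edge is
counted as lying in $Q_m$ if it meets $Q_m$. For finite $F\subset I$, let
$\omega^F$ be obtained by changing the coordinates in $F$.

The following is the form of the Aizenman--Wehr argument that we need. It is
the only step in the proof of Theorem~\ref{t:coin} that requires dimension
$2$.

\begin{lemma}\label{l:aw}
Let $g_F(\omega)$, for finite $F\subset I$, be measurable real functions that
are unchanged when $F$ and $\omega$ are translated together. Suppose that
almost surely
\begin{equation}\label{e:cocycle}
g_{F\triangle F'}(\omega)=g_F(\omega)+g_{F'}(\omega^F)
\end{equation}
for all $F,F'$, and that $|g_F|\leq Cm$ whenever $F\subseteq Q_m$. Then
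$g_F=0$ almost surely for every $F$.
\end{lemma}

\begin{proof}
Fix $i\in I$, a finite set $X\ni i$, and $\alpha\in\{0,1\}^X$. Let
$h=g_{\{i\}}\mathbf 1[\omega|_X=\alpha]$, a bounded function. It suffices to
prove that $\E h=0$ for all such choices. Indeed, $g_{\{i\}}$ then vanishes,
and \eqref{e:cocycle} gives the rest.

For large $m$, choose disjoint translates $X_1,\dots,X_N$ of $X$ in $Q_m$,
with $cm^2\leq N\leq m^2$, where $c=c(X)>0$. Let $i_j$ and $h_j$ be the
corresponding translates of $i$ and $h$. Fix $K>0$, and mark the indices
$1,\dots,N$ independently with probability $t=K/m$. Put $\omega_0=\omega$.
Obtain $\omega_j$ from $\omega_{j-1}$ by changing coordinate $i_j$ if $j$ is
marked and $X_j$ carries the pattern $\alpha$, and otherwise doing nothing.
Summing with \eqref{e:cocycle} and taking expectations,
\begin{equation}\label{e:sum}
\Bigl|\,t\sum_{j=1}^N\E h_j(\omega_{j-1})\Bigr|\leq Cm.
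\end{equation}

The law of $\omega_{j-1}$ has a density with respect to that of $\omega$.
This density is a product over the sets $X_1,\dots,X_{j-1}$, and its second
moment is at most $(1+O(t^2))^N$, which is bounded as $m\to\infty$.
Approximate $h$ in $L^2$ by a function $h'$ of finitely many coordinates. By
the Cauchy--Schwarz inequality, replacing $h$ by $h'$ changes each
expectation in \eqref{e:sum} by at most a constant multiple of $\|h-h'\|_2$,
uniformly in $j$ and $m$. Also $\E h'_j(\omega_{j-1})=\E h'+O(t)$. Therefore
$\E h_j(\omega_{j-1})\to\E h$ as $m\to\infty$, uniformly in $j$.

Since $tN\geq cKm$, we obtain $|\E h|\leq C/(cK)$. Now let $K\to\infty$.
\end{proof}

Let $f_n$ be functions of $\omega$ such that changing one coordinate changes
$f_n$ by at most a fixed constant. With $z_n$ as in Theorem~\ref{t:coin}, set
$$\varphi_n(F)=f_n(\omega^{F+z_n})-f_n(\omega).$$
By compactness, the translate of $\omega$ by $-z_n$ and the function
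$\varphi_n$ converge jointly in law along a subsequence. We call the
resulting pair $(\omega,\varphi)$ a \df{limit} of $(f_n)$. Its law is
translation-invariant. Since the law of the first coordinate does not depend
on $n$, the joint convergence extends to measurable functions of $\omega$,
such as $\sigma(v,H)$.

If $H'$ is the graph determined by $\omega^F$, we call $H'$ a
\df{modification} of $H$, and write $\varphi(H')$ for $\varphi(F)$. Thus
$\varphi(H)=0$.

\begin{proposition}\label{p:mean}
Let $(\omega,\varphi)$ be a limit such that almost surely
\begin{equation}\label{e:bdry}
|\varphi(H')-d(H,H')|\leq Cm
\end{equation}
for every modification $H'$ made within a translate of $Q_m$. Then
$$\E[\varphi(H')\mid\omega]=d(H,H')$$
almost surely, for every modification $H'$.
\end{proposition}

\begin{proof}
The conditional expectation of $\varphi_n(F)$ given the translated
configuration is an average of increments of translates of $f_n$. So it
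satisfies \eqref{e:cocycle}. These functions are bounded, and they converge
weakly in $L^2$ to $\E[\varphi(F)\mid\omega]$ along the subsequence. The
identity \eqref{e:cocycle} passes to weak limits, because the law of
$\omega^F$ has a bounded density. Hence Lemma~\ref{l:aw} applies to
$g_F=\E[\varphi(H')\mid\omega]-d(H,H')$.
\end{proof}

Condition \eqref{e:bdry} holds when $f_n$ is the deficiency of the open
subgraph of a board. Indeed, deleting an edge changes $\dfc$ and $\dfc_U$ by
at most $2$. After deleting the $O(m)$ edges that leave a box surrounding the
modification, each of these functions is the deficiency inside the box plus a
term that the modification does not affect.

\section{A Single Coin}\label{s:coin}

We return to site percolation, with $G$ as in Theorem~\ref{t:coin}. Let $D$
be the set of drawn vertices of $H$. By ergodicity, $D$ is either almost
surely empty or almost surely of positive density.

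Deleting finitely many vertices has little effect far away. Precisely, for a
fixed finite set $T$,
\begin{equation}\label{e:far}
\P\bigl(x\text{ is drawn in }H\text{ but not in }H-T\bigr)\to0
\quad\text{as }x\to\infty.
\end{equation}
To see this, approximate the event that $x$ is drawn by an event depending on
a ball about $x$, and note that the law of $H-T$ has density at most
$p^{-|T|}$. By \eqref{e:far} and Fatou's lemma, the following holds almost
surely.
\begin{enumerate}
\item[($*$)] For every finite set $T$, every subset of $D$ of positive
density contains a vertex outside $T$ that is drawn in $H-T'$ for all
$T'\subseteq T$.
\end{enumerate}

\begin{proposition}\label{p:coin}
Let $(\omega,\varphi)$ be a limit satisfying \eqref{e:bdry}. Suppose that
almost surely, for every modification $H'$,
\begin{align}
\varphi(H'-v)&\geq\varphi(H')-1&&\text{for every vertex $v$ of $H'$},
\label{e:one}\\
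\varphi(H'-u-v)&\geq\varphi(H')&&\text{for every edge $\{u,v\}$ of $H'$}.
\label{e:two}
\end{align}
Then almost surely $\varphi(H-u-v)=0$ for every free pair $u,v$, and
$\varphi(H-v)$ is the same for all $v\in D$.
\end{proposition}

\begin{proof}
On the event $d(H',H'-v)=-1$, the two sides of \eqref{e:one} have the same
conditional expectation given $\omega$, by Proposition~\ref{p:mean}. So they
are almost surely equal on this event. Likewise, \eqref{e:two} is almost
surely an equality on the event $d(H',H'-u-v)=0$. There are only countably
many cases to consider. By Lemma~\ref{l:opt}(i), it follows that almost
surely the function
$$H'\mapsto\varphi(H')-d(H,H')$$
is unchanged by every reduction, and so is constant on the classes of
$\approx$. The first claim now follows from Proposition~\ref{p:pair}.

Let $u,v\in D$. By ($*$), choose a further vertex $w$ that is drawn in $H$,
$H-u$ and $H-v$. Then choose a further vertex $x$ that is drawn in $H-T'$ for
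all $T'\subseteq\{u,v,w\}$. We have $d(H,H-T')=0$ for all
$T'\subseteq\{u,w,x\}$. So $w,x$ form a free pair in $H-u$, and $u,x$ form a
free pair in $H-w$. Therefore
$$H-u\approx H-u-w-x\approx H-w.$$
In the same way $H-v\approx H-w$, and hence $\varphi(H-u)=\varphi(H-v)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:coin}(i)]
Let $f_n$ be the deficiency of the open subgraph of the $n$th board, and take
any limit. We have checked \eqref{e:bdry}. The inequalities \eqref{e:one} and
\eqref{e:two} hold because a matching can be extended by an unmatched vertex
or by an edge.

By \eqref{e:finite}, the limiting outcome from an open vertex $v$ is
$\varphi(H-v)\in\{-1,1\}$. By Proposition~\ref{p:mean}, its conditional
expectation given $\omega$ is $\sigma(v,H)$. So it equals $\sigma(v,H)$ if
$v$ is not drawn. By Proposition~\ref{p:coin}, it takes a common value $\xi$
on $D$. If $D$ is nonempty, then $\E[\xi\mid\omega]=0$, so $\xi$ is uniform
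and independent of $\omega$. All subsequential limits thus have the stated
law.
\end{proof}

A board that depends on $\omega$ cannot be used directly in this argument.
Instead we perturb the formula (GE2), so as to reward the feature that we
wish to rule out.

\begin{proof}[Proof of Theorem~\ref{t:coin}(ii)]
For a set $S$ of vertices of a finite graph, call $\dfc-q(S)\geq0$ its
\df{gap}. Gaps add over disjoint unions of graphs. Suppose that we delete a
vertex from the graph, and from $S$ if it belongs to $S$. Then $q(S)$ rises
by $1$ if the vertex was in $S$, and otherwise falls by at most $1$. So the
gap rises by at most $2$.

Let $H_n$ be the subgraph of $H$ induced by the interior vertices of $Q_n$.
Take any board, and the set $A$ for its open subgraph. By (GE2) this set has
gap $0$. Deleting the $O(n)$ non-interior vertices of $Q_n$ shows that
$A\cap H_n$ has gap at most $C_1n$ in $H_n$, where $C_1$ depends only on $G$.
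If two adjacent vertices have different outcomes on the board, then one of
them is in $A$. So if (ii) fails, there exists $\varepsilon>0$ such that,
along a subsequence, with probability at least $\varepsilon$ some
$S\subseteq H_n$ has gap at most $C_1n$ and $|S\cap D|\geq\varepsilon|Q_n|$.

Choose a translation-equivariant random set $D'$, in which the membership of
each vertex depends only on a ball about it, such that
$\P(v\in D\triangle D')\leq\varepsilon^2/4$ for all $v$. Define
$$f_n=\max_{S\subseteq H_n}\bigl(q(S)+n^{-1/2}|S\cap D'|\bigr),$$
with $q$ computed in $H_n$, and let $S_n$ be a maximizer. On the event above,
$|S_n\cap D'|\geq|S\cap D'|-C_1n^{3/2}$. Hence
$$\E|S_n\cap D|\geq\bigl(\varepsilon^2/2-o(1)\bigr)|Q_n|.$$
Take a limit $(\omega,\varphi)$ of $(f_n)$, jointly with a limit $S_\infty$
of the translates of $S_n$. By the ergodic theorem, $S_\infty\cap D$ has
positive density with positive probability.

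We check the hypotheses of Proposition~\ref{p:coin}. Changes to $\omega$ and
$S$ in a fixed box alter the term $n^{-1/2}|S\cap D'|$ by $o(1)$, so only $q$
matters. We noted above that deleting a vertex lowers $q(S)$ by at most $1$,
which gives \eqref{e:one}. (Adding a vertex to both the graph and $S$ also
lowers it by $1$, so the increments of $f_n$ are bounded.) Deleting both ends
of an edge does not lower $q(S)$: either one end is in $S$, or both are in
one component, whose parity is preserved. This gives \eqref{e:two}. Deleting
an edge changes $q(S)$ by at most $2$, so \eqref{e:bdry} follows as at the
end of \S\ref{s:aw}, using (GE2) inside the box.

Deleting two vertices of $S_n$ raises $q(S_n)$ by $2$. Therefore
$\varphi(H-u-v)\geq2$ for all distinct $u,v\in S_\infty$. But by ($*$), with
positive probability $S_\infty$ contains a free pair. This contradicts
Proposition~\ref{p:coin}.
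\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:torus}]
Let $n$ be large, and take the sets $O$ and $A$ for the open subgraph of the
torus. Call a vertex \df{blocked} if it is closed or lies in $A$. Each
component of unblocked vertices is either a component of $O$ or disjoint from
$O$, so all its vertices have the same outcome. Let $W$ be a component of
blocked vertices. We claim that at least a quarter of $W$ is closed. We use
the fact that the neighbors of a connected set of at most three vertices of
the triangular lattice form a connected set.

Suppose first that $|W|\leq3$. Then $W$ is adjacent to only one unblocked
component. Every vertex of $A$ is adjacent to two components of $O$, as one
sees by applying (GE1) to a maximum matching that misses one of its
neighbors. So $W$ is entirely closed.

Suppose that $|W|\geq4$, and let $J$ be an unblocked component adjacent to
$W$. Let $W'$ be the set of vertices of $W$ adjacent to $J$. If $|W'|\leq3$,
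then some component $P$ of $W'$ has a neighbor in $W\setminus W'$. The
connected set of neighbors of $P$ meets both $J$ and its complement, so it
contains a blocked vertex adjacent to $J$. That vertex belongs to $W'$, and
hence to $P$, a contradiction. Thus $|W'|\geq4$. Each vertex of $W$ is
adjacent to at most three unblocked components, since its neighbors form a
$6$-cycle. Now (GE1) gives $4|A\cap W|\leq3|W|$, proving the claim.

Call a finite connected set \df{dense} if at least a quarter of it is closed,
and call a vertex \df{clear} if no dense set contains or encloses it. There
are at most $C^j$ connected sets of size $j$ that contain or enclose a given
vertex, and each is dense with probability at most $2^jp^{j/4}$. For small
$p$, with probability tending to $1$, all dense sets in the torus therefore
have size at most $\log n$. On this event each blocked component is
surrounded by a connected set of unblocked vertices, and a path between clear
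vertices can be diverted around the outermost blocked components. So all
clear vertices have a common outcome $\xi_n$.

The same bound shows that being clear is approximated by a local event,
uniformly in $n$. Together with Theorem~\ref{t:draw}, it also shows that for
small $p$ the infinite lattice almost surely has vertices that are both clear
and drawn. Hence, in any joint limit of $\xi_n$ with the picture of
Theorem~\ref{t:coin}(i), the limit of $\xi_n$ is the coin $\xi$.

Given $\varepsilon>0$, choose a local function that equals $\sigma(v,H)$
except on an event of probability at most $\varepsilon$. For large $n$,
except with probability $2\varepsilon$, the outcome from $v$ on the torus is
given by this function, with $0$ replaced by $\xi_n$. By the law of large
numbers for local functions, the proportion of open losing vertices therefore
differs from $\ell(p)+\theta(p)\mathbf 1[\xi_n=-1]$ by a quantity that tends
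to $0$ in probability.
\end{proof}

\section{Further Results}\label{s:further}

\subsection*{Bipartite lattices}

Proposition~\ref{p:mean} excludes draws on bipartite two-dimensional
lattices. For site percolation on $\Z^2$, this is the zero-temperature
counterpart of the theorem of \cite{ACHP}. The case that we need below is
bond percolation on the hexagonal lattice.

\begin{proposition}\label{p:bip}
For site or bond percolation on a bipartite two-dimensional lattice, with
$0<p<1$, Trap almost surely has no draws.
\end{proposition}

\begin{proof}
After passing to a subgroup of translations, we may assume that the two
classes are preserved. Call one of them even. Let $f_n$ be the deficiency of
the subgraph of $H$ induced by the even vertices of $Q_n$ and their
neighbors. Starting from an even vertex, the first player always has the same
options in this graph as in $H$. So if he loses there, he loses in $H$. Hence
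in any limit, every drawn even vertex has outcome $1$.

By Proposition~\ref{p:mean}, this outcome has conditional mean $0$. (For bond
percolation, apply the proposition to the modification that isolates the
vertex. Its deficiency is one more than if the vertex were deleted.) So no
even vertex is drawn, and the same applies to the other class.
\end{proof}

Together with Theorem~\ref{t:draw}, this gives a dichotomy.

\begin{corollary}
On a vertex-transitive two-dimensional lattice, $\theta(p)>0$ for some $p>0$
if and only if the lattice is not bipartite.
\end{corollary}

\subsection*{The kagome lattice}

\begin{proof}[Proof of Theorem~\ref{t:kagome}]
The open subgraph $H$ is the line graph of a bond percolation configuration
$\Gamma$ on the hexagonal lattice. It has an infinite component if and only
if $p<2\sin(\pi/18)$ \cite{Kes,Wie}. Without one there are no draws.

Suppose that $p<2\sin(\pi/18)$. With positive probability, a given vertex $v$
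lies in an infinite component that remains connected when $v$ is deleted.
Every finite connected line graph of even order has a perfect matching
\cite{LV,Sum}. By compactness, so does every infinite, locally finite,
connected line graph. Thus the component of $v$ has a perfect matching both
with and without $v$. So $d(H,H-v)=0$, and $v$ is drawn.

Now let $0<p<1$, and consider Vicious Trap on $H$, started from an edge
$e=\{x,y\}$ of $\Gamma$. By Proposition~\ref{p:bip} and absolute continuity,
almost surely neither $x$ nor $y$ is drawn for Trap on $\Gamma-e$.

A player of Vicious Trap can simulate Trap on $\Gamma-e$ as follows. Whenever
she moves from an edge $\{a,b\}$ to an edge $\{b,c\}$, she destroys all other
edges at $b$. Her opponent must then move to an edge $\{c,b'\}$. Since
$\Gamma$ is bipartite, $b'$ is in the class of $b$, and the earlier vertices
of that class have no edges left. So $b'$ is new, and the opponent has made a
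legal move of Trap.

Suppose that one end of $e$, say $x$, is winning in $\Gamma-e$. The first
player simulates a winning strategy from $x$. Her moves are always available,
because every edge visited or destroyed so far meets an earlier vertex of the
simulated path. So she wins.

Otherwise both ends are losing in $\Gamma-e$. By symmetry, assume that the
first move is to an edge at $x$. The second player simulates the strategy of
following the matching of Lemma~\ref{l:value}(ii) for $x$. The only further
edges that may have been destroyed are those at $y$, so she wins provided
that $y\notin R$. Since $\Gamma$ is bipartite, the vertices of $R$ in the
class of $x$ have all their neighbors in $R$, and those in the class of $y$
are matched within $R$. If $y$ were in $R$, then following the matching would
win from $y$, which is not the case.
\end{proof}

\section*{Open problems}

\begin{enumerate}
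\item[(i)] Theorem~\ref{t:coin}(i) is a local statement. Does the global
statement of Theorem~\ref{t:torus} hold for every $p$? Is $\theta$ continuous
and monotone on the triangular lattice?
\item[(ii)] Does Theorem~\ref{t:coin} hold on non-bipartite lattices of
dimension $d\geq3$, at least for almost every $p$?
\item[(iii)] Does Theorem~\ref{t:coin}(ii) extend from adjacent drawn
vertices to drawn vertices at any fixed distance?
\item[(iv)] Does Vicious Trap have draws on the triangular lattice for some
$p>0$?
\end{enumerate}

\end{document}
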